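# Black Hole Continuum Spectra in Dynamical Chern-Simons Gravity at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spins of stellar-mass black holes are measured by fitting the thermal spectra of their accretion disks. An earlier study, restricted to small coupling, found that such fits cannot constrain dynamical Chern-Simons gravity. For these black holes, however, present bounds allow couplings far beyond the reach of perturbation theory. We compute the spectrum to linear order in the spin, with no expansion in the coupling and with exact light bending. We prove that a Kerr fit underestimates the spin for every coupling, frequency and inclination. Over the observationally allowed range, the fractional deficit is between 3/4 and 10 times the fraction of the angular momentum stored outside the innermost stable orbit, which we bound in closed form. For a $5M_\odot$ black hole at the present limit $\sqrt\alpha=8.5$ km, the deficit exceeds 5.8%, which is within the projected precision of next generation telescopes. The apparent spin also varies with frequency, so spin and coupling are not exactly degenerate.

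## 1. Introduction

The thermal X-rays of an accreting black hole (BH) come mostly from gas just outside the innermost stable circular orbit (ISCO). If the mass, distance and inclination are known, fitting this continuum with the Novikov-Thorne model gives the spin [1, 2]. The fit assumes the Kerr metric, so it can also serve as a test of General Relativity.

Dynamical Chern-Simons (dCS) gravity [3] is a natural target for this test. It keeps the Schwarzschild solution but changes rotating BHs, by an amount controlled by $\zeta=16\pi\alpha^2/M^4$. Here $\alpha$ is the coupling constant and $M$ the mass. The best observational bound, $\sqrt\alpha\le8.5$ km, comes from neutron stars [4], and gravitational wave catalogs have not improved it [5].

Ayzenberg and Yunes [6] asked whether continuum spectra can improve the bounds on quadratic gravity. They called a deviation detectable if it biases the dimensionless spin $\chi$ by more than the measurement error, taken to be $\delta\chi=0.01$ for next generation telescopes. Their answer was positive for Einstein-dilaton-Gauss-Bonnet gravity and negative for dCS gravity. They also argued that spin and coupling are degenerate in the spectrum.

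Both answers need revisiting. The Gauss-Bonnet bound has since fallen from 1.9 km to 0.28 km [5, 7], which reduces the signal found in [6] by a factor $(0.28/1.9)^4\approx5\times10^{-4}$. The dCS analysis was limited to $\zeta\le0.5$, whereas the present bound allows $\zeta=88$ at $M=5M_\odot$. Adding higher orders in the coupling does not help, because the series diverges for $\zeta>6.85$ (Sec. 2).

In this paper we treat dCS gravity at finite coupling. Let $S\chi$ be the spin of the Kerr BH that gives the same flux as a dCS BH of spin $\chi$, at a given frequency, inclination and accretion rate. Let $p_6$ be the fraction of the dCS angular momentum that lies outside $r=6M$. Our main result, valid to linear order in $\chi$ at all frequencies and inclinations, is

$$1-S\ge\tfrac16\,p_6>0\quad(\zeta>0),\qquad \tfrac34\,p_6\le1-S\le10\,p_6\quad(0<\zeta\le300).\tag{1}$$

The second range covers every allowed coupling for $M\ge3.7M_\odot$. For that range we also prove that $S$ drops by at least $0.31p_6$ between the low-frequency and Wien ends of the spectrum. Table 1 shows that (1) recovers the null result of [6] at small coupling and reverses it at the couplings still allowed.

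| Coupling | Deficit $1-S$ | Spin bias compared with $\delta\chi=0.01$ |
|---|---|---|
| $\zeta\le0.5$, as in [6] | below 2.1% | smaller for $\chi\le0.48$ |
| $\zeta=88.3$, any frequency | above 5.8% | larger for $\chi\ge0.18$ |
| $\zeta=88.3$, Wien limit | above 9.6% | larger for $\chi\ge0.11$ |

*Table 1. Consequences of our bounds at leading order in spin. The value $\zeta=88.3$ corresponds to $\sqrt\alpha=8.5$ km and $M=5M_\odot$.*

Our treatment goes beyond [6] in the coupling and in including light bending. It keeps one order less in the spin. For $\zeta\gtrsim1$ it also takes the dCS action as exact, an assumption we discuss in Sec. 5.

The slowly rotating solution was found at first order in $\zeta$ in [8]. Ali-Haïmoud and Chen [9] derived the equations at arbitrary coupling, solved them numerically, and discovered that frame dragging is screened. We start from their equations. Disks in the first-order metric were studied in [10, 11, 12]. Harko et al. [10] found that they are less efficient than Kerr disks, and Vincent [11] ray-traced their spectra. Rapidly rotating solutions have been computed at finite coupling [13, 14] and at first order in $\zeta$ [15]. We know of no earlier bounds on the observed spectrum at finite coupling.

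Section 2 bounds the BH solution, and Sec. 3 treats orbits and light rays. Section 4 derives the spectrum and proves the results, and Sec. 5 discusses them. We set $G=c=M=1$, measure frequency and temperature in the same units, and write $f=1-2/r$. A subscript 6 means evaluation at $r=6$. All decimals are values of closed-form expressions.

## 2. dCS Gravity and the BH Solution

The action is

$$\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}+\frac\alpha4\,\vartheta\,{}^*\!RR-\frac12(\nabla\vartheta)^2\right].$$

To linear order in $\chi$, the scalar is $\vartheta=\vartheta_1(r)\cos\theta$ and the metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\omega(r)\,dt)^2.\tag{2}$$

For any coupling, the field equations reduce to (Eqs. (27) and (29) of [9])

$$\omega'=-\frac{6\chi}{r^4}+\frac{96\pi\alpha\,\vartheta_1}{r^5},\qquad \big(r(r-2)\vartheta_1'\big)'-2\vartheta_1=\frac{12\alpha\,\omega'}{r}.$$

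Define

$$w=-\frac{r^4\omega'}{6\chi},\qquad p=1-w,\qquad \bar w=3r^3\int_r^\infty\frac{w(s)}{s^4}\,ds,$$

so that $\omega=2\chi\bar w/r^3$. The function $w$ is the fraction of the Komar angular momentum inside radius $r$, and Kerr has $w=1$. Since $p=16\pi\alpha\vartheta_1/(\chi r)$, the field equations become

$$\mathcal Ap\equiv-(Np')'+2rp=\frac{72\zeta}{r^4}(1-p),\qquad N=r^3(r-2).\tag{3}$$

We require $p$ to be regular at $r=2$ and to vanish at infinity. This linear problem has a positive potential. It therefore has a unique solution, with $p=O(r^{-3})$, and it obeys the maximum principle. In particular $0<p<1$.

The first-order solution [8] is $p=\zeta P$, where

$$P=\frac5{8r^3}+\frac5{4r^4}+\frac9{4r^5},\qquad \mathcal AP=\frac{72}{r^4},\qquad P_6=\frac{43}{10368}.$$

The series in $\zeta$ has a finite radius of convergence. Let $\zeta_c$ be the lowest eigenvalue of $\mathcal Ap=72\zeta_c\,p/r^4$. Its eigenfunction is positive, so the solution of (3) has a pole at $\zeta=-\zeta_c$. The Rayleigh quotient of the trial function $r^{-4}$ gives $\zeta_c\le308/45<6.85$. We therefore use comparison arguments instead of the series.

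**Size of $p$.** Define $\lambda>0$ by $\zeta=\lambda+(5\lambda/12)^2$. Then

$$1-\left(1+\tfrac12\lambda P\right)^{-2}\le p\le\zeta P.\tag{4}$$

The upper bound follows from $\mathcal Ap\le\mathcal A(\zeta P)$. For the lower bound, put $Z=\lambda P$ and $w_+=(1+Z/2)^{-2}$. Then

$$\frac{(Nw_+')'+2r(1-w_+)}{w_+}=\frac{\mathcal AZ-2rZ}{1+Z/2}+\frac{3NZ'^2}{2(1+Z/2)^2}+2r\left(Z+\frac{Z^2}4\right)\le\frac{72\lambda}{r^4}+\frac32\lambda^2\left(NP'^2+rP^2\right).$$

The Appendix shows that $r^4(NP'^2+rP^2)<25/3$, so the right side is at most $72\zeta/r^4$. Thus $w_+$ is a supersolution of the equation for $w$, and $w\le w_+$.

**Slope of $p$.** Let $k=-rp'/p$. Then

$$0\le k\le3+\frac2{r-2}\quad(r>2,\ \zeta>0),\qquad k\ge\frac52\quad(r\ge6,\ 0<\zeta\le300).\tag{5}$$

To see that $k\ge0$, write (3) as $(Np')'=(2r+72\zeta/r^4)(p-p_*)$, where $p_*=36\zeta/(r^5+36\zeta)$ is decreasing. The function $Np'$ vanishes at $r=2$. If it were ever positive, there would be a point with $p'>0$ and $p\ge p_*$. Both inequalities would then persist to infinity, contradicting $p\to0$.

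For the other bounds, take $h=1/[r^2(r-2)]$, which satisfies $\mathcal Ah=-4/[r(r-2)^2]$. Integrating $h\mathcal Ap-p\mathcal Ah$ from $r$ to infinity gives

$$k=3+\frac2{r-2}-\frac1p\int_r^\infty\left[\frac{72\zeta w}{s^6(s-2)}+\frac{4p}{s(s-2)^2}\right]ds.$$

This proves the upper bound on $k$, which says that $r^2(r-2)p$ increases.

For $r\ge6$ we then have $r^2(r-2)p\ge144p_6$. The integral is at most $12\zeta/[r^5(r-2)]+2p/(r-2)^2$, so

$$k\ge3+\frac{2(r-3)}{(r-2)^2}-\frac{\zeta}{12p_6r^3}.$$

The right side is at least $5/2$ for all $r\ge6$ provided $\zeta/p_6\le2268$. The ratio of $\zeta$ to the lower bound in (4) increases with $\lambda$, and it is below 2100 at $\zeta=300$. This completes the proof of (5).

We call a positive function $q(r)$ *admissible* if its slope $k=-rq'/q$ satisfies the first pair of inequalities in (5). Both $q=1$ and $q=p$ are admissible. For $r\ge6$, an admissible $q$ has $k\le7/2$, and hence $\frac6{13}q\le\bar q\le q$.

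## 3. Properties of the BH Solution

### 3.1 Circular orbits and the ISCO

Test particles follow geodesics in dCS gravity [17]. For an equatorial circular orbit, let $E$ and $L$ be the specific energy and angular momentum, $\Omega$ the angular velocity, and $z=E-\Omega L=1/u^t$. The metric (2) gives, to first order,

$$\Omega-\omega=r^{-3/2}+\tfrac12r\omega',\qquad z^2=f-r^2(\Omega-\omega)^2,\qquad L=r^2(\Omega-\omega)/z.$$

At zero spin, $\Omega=r^{-3/2}$, $z^2=1-3/r$ and $L=r/\sqrt{r-3}$. Writing $\delta$ for the coefficient of $\chi$ at fixed $r$, we find

$$\delta\Omega=\frac{2\bar w-3w}{r^3},\qquad \delta z=\frac{3w}{r^2\sqrt{r-3}},\qquad \delta L=-\frac{3(r-2)w}{\sqrt r\,(r-3)^{3/2}}.\tag{6}$$

The ISCO lies where $L'=0$, which gives $r_{\rm ISCO}=6-\frac{4\sqrt6}3\chi(w_6-3w_6')$. For $p=\zeta P$ this reproduces the known shift $77\sqrt6\,\zeta\chi/5184$ [8].

The disk flux involves the integral $I=\int_{r_{\rm ISCO}}^r zL'\,ds$. At zero spin,

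$$I=\sqrt r-\sqrt6-\frac{\sqrt3}2\ln\left[(3+2\sqrt2)\,\frac{\sqrt r-\sqrt3}{\sqrt r+\sqrt3}\right].\tag{7}$$

Moving the lower limit has no first-order effect, because $L'(6)=0$. Integrating by parts and using (6), we obtain $\delta I=\mathcal I[w]$, where

$$\mathcal I[q]=\frac23q_6-\frac{3fq}{r-3}+6\int_6^r\frac{q\,ds}{s^2(s-3)}=-3\int_6^r f\left(\frac q{s-3}\right)'ds.\tag{8}$$

Define

$$H=\frac{r-6}{3(r-3)},\qquad K=\frac{r^{3/2}H}{I},\qquad \Phi=\frac{\mathcal I[1]}H=1+\frac2{3H}\ln\frac{2(r-3)}r.$$

The function $\Phi$ increases from 2 to $1+2\ln2$. Since $f\ge2/3$ on the disk, the second form of (8) gives, for admissible $q$,

$$\frac{\mathcal I[q]}H\ge2q_6+\frac{6(q_6-q)}{r-6}.\tag{9}$$

For $\zeta\le300$ we also have

$$\mathcal I[p]\le\tfrac{11}4\,p_6\,\mathcal I[1].\tag{10}$$

Indeed, the ratio of the two integrands is $p\,[1+k(s-3)/s]$. By (5) this is at most $p_6(6/s)^{5/2}[4-6/s-1/(s-2)]$, which is largest at $s=6$.

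### 3.2 Light bending

In the metric (2), a photon conserves its total and axial angular momenta. We write these, per unit energy, as $b$ and $nb$. Its polar motion is that of a great circle. Let $\psi$ be the angle swept along this circle from the observer, with a dot denoting $d/d\psi$. Then $u=1/r$ obeys $\dot u^2=(1-nb\omega)^2/b^2-u^2(1-2u)$. To first order,

$$\ddot u+u-3u^2=-\frac{6\chi n}b\,wu^2,\qquad u(0)=0,\quad\dot u(0)=1/b.\tag{11}$$

Let $(b,\gamma)$ be polar coordinates on the sky of an observer at inclination $\iota<\pi/2$. A ray first meets the equatorial plane at $\psi=\psi_e\in(0,\pi)$, where

$$n=\sin\iota\cos\gamma,\qquad\cot\psi_e=-\tan\iota\sin\gamma,\qquad n^2=1-\frac{\cos^2\iota}{\sin^2\psi_e}.\tag{12}$$

These relations involve neither $b$ nor the spin. The reflection $\gamma\to\pi-\gamma$ preserves $\psi_e$ and reverses $n$. From here on, $r\ge6$ denotes the emission radius $1/u(\psi_e)$.

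**Unperturbed rays.** Set $\chi=0$. Let $\mathcal D=-b\,\partial_b$ at fixed $\psi$, and define $y=\mathcal Du$ and $m=y/u$. With $\mathcal M=\partial_\psi^2+1-6u$, we have $\mathcal My=0$, $y(0)=0$ and $\dot y(0)=1/b$.

Sturm comparison with $\sin\psi$ shows that $u$ and $y$ are positive on $(0,\pi]$. Hence $r$ increases with $b$ at fixed $\gamma$. Moreover $(u^2\dot m)^{\cdot}=3u^2y$, so $m$ increases along the ray from $m(0)=1$.

We claim that everywhere between the observer and the emission point,

$$u\le U(r)\equiv\frac{(\pi^2+24/r)^2}{96\pi^2},\qquad m\le\bar m(r)\equiv\frac{r-2}{r-3}+\frac{(1-2U)\left(1+\sqrt{1-3U}\right)}{2(1-3U)^2}.\tag{13}$$

Suppose first that the ray has no turning point. Then $u\le1/r\le U$. The Wronskian of $y$ and $\dot u$ gives $\dot y\dot u+y(u-3u^2)=1/b^2$. Using $\dot y\ge m\dot u$ and $\dot u^2+u^2-2u^3=1/b^2$, we find

$$m\le\frac1{1-b^2u^3}\le\frac{1-2u}{1-3u}\qquad\text{while }\dot u\ge0.\tag{14}$$

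This proves (13) in that case.

Now suppose that the ray has a periapsis $u_p$ at $\psi_p<\psi_e$. Since $\ddot u\ge-1/12$, we have

$$\sqrt{24u_p}+\sqrt{24(u_p-1/r)}\le\psi_e<\pi,$$

which gives $u_p\le U$.

Let $\Delta=2\psi_p-\pi$ be the deflection angle, so that $0<\Delta<\psi_p$. Applying $\mathcal D$ to the identity $u(\psi)=u(\pi+\Delta-\psi)$ gives

$$m(\pi)=m(\Delta)+\frac{\dot u(\Delta)}{u(\Delta)}\,\mathcal D\Delta.$$

Because $u(\Delta)=u(\pi)\le1/r$, Eq. (14) bounds the first term by $(r-2)/(r-3)$. Concavity of $u$ gives $\dot u(\Delta)/u(\Delta)\le1/\Delta$. Finally,

$$\Delta=2\int_0^1\frac{(1-t)^{-1/2}-1}{\sqrt{1-x^2}}\,dx,\qquad t=2u_p\frac{1-x^3}{1-x^2}\le3u_p.$$

The logarithmic derivative of the numerator with respect to $t$ is $(1+\sqrt{1-t})/[2(1-t)]$, and $\mathcal D\ln u_p=(1-2u_p)/(1-3u_p)$. So $\mathcal D\ln\Delta$ is positive and at most the second term of $\bar m$. Since $m\le m(\pi)$, Eq. (13) follows.

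**Effect of the spin.** For any function $F$ along the ray, the solution of $\mathcal MX=3u^2F$ with zero initial data satisfies $(y^2(X/y)^{\cdot})^{\cdot}=3u^2yF$. Hence

$$\frac Xy\bigg|_{\psi_e}=\int F\,d\mu,\qquad d\mu=3u^2y\left(\int_\psi^{\psi_e}\frac{d\psi'}{y^2}\right)d\psi\ge0.\tag{15}$$

Let $W[q]$ be the function $X/y$ for $F=q$, and let a subscript $e$ denote its value at $\psi_e$. For $q=1$ the solution is $X=y-u$, so $W[1]=1-1/m$. Exchanging the order of integration in (15) shows that, for any increasing function $G$,

$$\int G(m)\,d\mu\le\int_1^{m_e}G(m)\,\frac{dm}{m^2}.\tag{16}$$

By (11), the spin changes $u$ by $-2\chi(n/b)\,y\,W[w]$. Following Cunningham [16], we label rays by their emission radius. At fixed $(r,\gamma)$, the impact parameter and the image area element change by

$$\delta b=-2nW_e[w],\qquad\delta(b\,db)=-\frac{2n}bA[w]\,b\,db,\qquad A[q]\equiv\partial_b\big(bW_e[q]\big).\tag{17}$$

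To compute $A$, put $X=yW[q]$ and apply $\mathcal D$ to the equations for $X$ and $y$:

$$\mathcal M(\mathcal DX)=3u^2\left[2m^2W+(2+k)mq\right],\qquad\mathcal M(\mathcal Dy-y)=6u^2m^2.$$

Both $\mathcal DX$ and $\mathcal Dy-y$ have zero initial data. Equation (15) then gives

$$A[q]=W_e-\mathcal DW_e=\int\left[2m^2(W_e-W)-2(m-1)q-kmq\right]d\mu.\tag{18}$$

For admissible $q$, let $q_*$ be its maximum along the ray. We obtain

$$0\le W_e[q]\le q_*\left(1-\frac1{m_e}\right),\qquad-6q_*\ln m_e\le A[q]\le\frac{m_e-1}2\,q_*,\qquad A[1]\ge0.\tag{19}$$

The first bound follows from (15). For the upper bound on $A$, note that $0\le W_e-W\le q_*(1/m-1/m_e)$, so the integrand of (18) is at most $q_*m_e/2$. For the lower bound, use (16) with $G=m$, together with $k\le4$, which holds because $U<1/4$. Finally $A[1]=2\int(1-m^2/m_e)\,d\mu$, which is non-negative by (16) with $G=m^2$.

### 3.3 Redshift

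The ratio of observed to emitted frequency is $g=z/(1-v)$, where $v=nb\,\Omega$. On unperturbed rays $b\le r/\sqrt f$, so

$$|v|\le\bar v(r)\equiv(r-2)^{-1/2}\le\tfrac12.$$

## 4. Continuum Spectrum

We use the Novikov-Thorne disk [2], with zero torque at the ISCO and no outer edge. Its temperature obeys

$$T^4\propto\frac{\dot M}{r}\,\frac{(-\Omega')}{z^2}\,I.$$

The disk radiates isotropically as a black body, with Planck function $B_\nu$. We keep its direct image and neglect returning radiation. At distance $D$, the observed flux is

$$F_\nu=\frac1{D^2}\iint B_\nu(gT)\,b\,db\,d\gamma.\tag{20}$$

As $\nu\to0$, $F_\nu$ is proportional to $\dot M^{2/3}\nu^{1/3}$ [18], with a coefficient independent of spin and coupling. Given the mass, distance and inclination, the spectrum itself therefore fixes $\dot M$. We compare dCS and Kerr spectra at this common value.

### 4.1 Method

Write $F_\nu=F_\nu^{\rm Schw}+\chi\,\mathcal R_\nu[w]+O(\chi^2)$. The response $\mathcal R_\nu$ is linear in the profile $w=1-p$. The apparent spin fraction is therefore

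$$S=\frac{\mathcal R_\nu[w]}{\mathcal R_\nu[1]},\qquad1-S=\frac{\mathcal R_\nu[p]}{\mathcal R_\nu[1]}.$$

The motion of the inner edge produces no boundary term in (20), because $B_\nu$ vanishes there to all orders. Since $(gT)^4\propto z^2(-\Omega')I/[r(1-v)^4]$, Eqs. (6), (8) and (17) give $\delta\ln(gT)^4=r^{-3/2}\Theta[w]$, with

$$\Theta[q]=K\frac{\mathcal I[q]}H-2(1+k)q+\frac{6q}{r-3}-\frac{4v(3q-2\bar q)+8n^2W_e[q]}{1-v}.\tag{21}$$

It remains to include the change of area in (17). This term is odd in $n$, so we pair each ray having $n>0$ with its mirror image, and label the two by $\pm$. The pair contributes $-(2n/b)A\,(B_+-B_-)$.

To bound this contribution, let $\mathcal B=\partial B_\nu/\partial\ln T$. We show that $\mathcal B$ is increasing and convex in $\ln T$. With $x=\nu/2T$ and $\xi=x\coth x$, we have $\mathcal B\propto x/\sinh^2x$ and

$$\frac{\partial\mathcal B}{\partial\ln T}=(2\xi-1)\mathcal B,\qquad\frac{\partial^2\mathcal B}{\partial(\ln T)^2}=\left[(2\xi-1)^2-2x\frac{d\xi}{dx}\right]\mathcal B.$$

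The expansion $\xi-1=\sum_{j\ge1}2x^2/(x^2+j^2\pi^2)$ gives $x\,d\xi/dx\le2(\xi-1)$. The bracket is therefore at least $4(\xi-1)^2+1>0$.

Since $\ln(g_+/g_-)=2\,{\rm artanh}|v|$, the trapezoid rule now gives

$$0\le B_+-B_-\le(\mathcal B_++\mathcal B_-)\,{\rm artanh}|v|.$$

Set $\tau=n^2(B_+-B_-)/[\,|v|(\mathcal B_++\mathcal B_-)]$ on both rays of the pair. The full response is then

$$\mathcal R_\nu[q]=\big\langle\Theta[q]-8\tau A[q]\big\rangle,\qquad0\le\tau\le\frac{{\rm artanh}\,\bar v}{\bar v}<1.1,\tag{22}$$

where

$$\langle X\rangle=\frac1{4D^2}\iint X\,r^{-3/2}\,\mathcal B\,b\,db\,d\gamma.$$

The weight in $\langle\cdot\rangle$ is positive and does not depend on $q$. Bounds that depend only on the emission radius therefore carry over to every frequency and inclination.

### 4.2 Results

**Result 1.** *For all $\nu>0$ and $0\le\iota<\pi/2$, the Kerr response $\mathcal R_\nu[1]$ is positive and the inequalities (1) hold.*

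*Proof.* We first bound the Kerr response from above. For $q=1$, the terms $-2+6/(r-3)$, $-8n^2W_e/(1-v)$ and $-8\tau A$ are all non-positive. The term $-4v/(1-v)$ is non-positive after pairing, because $\mathcal B_+\ge\mathcal B_-$. Thus

$$\mathcal R_\nu[1]\le\langle K\Phi\rangle.\tag{23}$$

Next let $q$ be admissible. We have $2(1+k)-6/(r-3)\le8$ and $0<3q-2\bar q\le2.1q$. Combining these with (9), (13) and (19) gives

$$\Theta[q]-8\tau A[q]\ge K\left[2q_6+\frac{6(q_6-q)}{r-6}\right]-C_1q-C_2q_*,\tag{24}$$

where

$$C_1=8+\frac{8.4\,\bar v}{1-\bar v},\qquad C_2=\frac{8(1-1/\bar m)}{1-\bar v}+4(\bar m-1)\frac{{\rm artanh}\,\bar v}{\bar v}.$$

To bound $q$ and $q_*$, define

$$e=\left(\frac6r\right)^{5/2},\qquad\sigma=\frac{6(1-e)}{r-6},\qquad Q=\begin{cases}144U^3/(1-2U),&U\ge1/6,\\(6U)^{5/2},&U\le1/6.\end{cases}$$

By (5) and (13), any admissible $q$ has $q\le q_6$ and $q_*\le\max(1,Q)\,q_6$. For $\zeta\le300$ we have the stronger bounds $p\le e\,p_6$ and $p_*\le Q\,p_6$ on the ray maximum. The right side of (24) is therefore at least $c_1K\Phi q_6$ in general, and at least $c_2K\Phi p_6$ for $q=p$ and $\zeta\le300$, where

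$$c_1=\frac1\Phi\left[2-\frac{C_1+C_2\max(1,Q)}K\right],\qquad c_2=\frac1\Phi\left[2+\sigma-\frac{C_1e+C_2Q}K\right].\tag{25}$$

These are elementary functions of $r$ alone. The Appendix shows that $c_1>1/6$ and $c_2\ge3/4$ for all $r>6$. Taking $q=1$ proves $\mathcal R_\nu[1]>0$. Taking $q=p$ and using (23) proves both lower bounds in (1).

For the upper bound, Eqs. (10), (19) and (21) give

$$\Theta[p]-8\tau A[p]\le\left(\tfrac{11}4K\Phi+3+53\,Q\ln\bar m\right)p_6.$$

The term 3 bounds the Doppler contribution on the receding side. Similarly,

$$\Theta[1]-8\tau A[1]\ge K\Phi-2-\frac{4\bar v}{1-\bar v}-C_2\ge K\Phi+2-\tfrac12C_1-C_2.$$

Since $\Phi\ge2$, the ratio of these two bounds is at most $c_3\,p_6$, where

$$c_3=\frac{\frac{11}2K+3+53\,Q\ln\bar m}{2K+2-\frac12C_1-C_2}.\tag{26}$$

The Appendix shows that the denominator is positive and that $c_3<10$. ∎

The inequalities are linear in the flux, so they survive folding with any non-negative detector response. They also apply to a least-squares fit of the spin at fixed $\dot M$, with any band and any positive weights. At linear order, such a fit returns $\chi$ times a weighted mean of $S$.

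**Result 2.** *For every $\zeta>0$ and $0\le\iota<\pi/2$,*

$$\lim_{\nu\to0}(1-S)=\frac{2p_6+18\int_6^\infty p\,s^{-2}(s-3)^{-1}\,ds}{1+2\ln2}.\tag{27}$$

*For $\zeta\le300$, this limit is below $0.94\,p_6$, while*

$$\liminf_{\nu\to\infty}\,(1-S)\ge\tfrac54\,p_6.\tag{28}$$

*Proof.* At large $r$, the quantity $r^{-1}(\Theta-8\tau A)$ tends to $\mathcal I[q](\infty)$ uniformly over rays. As $\nu\to0$, radii $r\sim\nu^{-4/3}$ contribute to (22) at order $\nu$, whereas any bounded range of radii contributes $O(\nu^2)$. So $1-S\to\mathcal I[p](\infty)/\mathcal I[1](\infty)$, which is (27). With $p\le e\,p_6$ and $1/(s-3)\le2/s$, the numerator is at most $20p_6/9$. This gives the bound $0.94p_6$.

As $\nu\to\infty$, the weight in (22) concentrates at the maxima of $gT$. There $\tau\to0$, because $B_\nu/\mathcal B\le gT/\nu$. Mirror symmetry shows that $v\ge0$ at a maximum, so $0<\Theta[1]\le K\Phi$. We need two further facts about such a point.

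First, it has $r<11$. Stationarity in $r$ at fixed $\gamma$ requires

$$\frac{rI'}I+\frac3{r-3}-\frac72=\frac{4v}{1-v}\left(\frac32-\frac1{m_e}\right)\ge0.$$

For $r\ge11$ this would force $rI'\ge\frac{25}8I$. But $\frac{25}8I-rI'$ is positive at $r=11$, where $I=0.3441$ and $rI'=1.0364$. Its derivative, $I'\left[\frac{21}8-\frac{3r}{(r-3)(r-6)}\right]$, is positive for all $r\ge11$.

Second, the ray has no turning point before $\psi_e$. At fixed $r$ we have $db/d\psi_e=b\dot u/y$, which is negative after a turning point. In that case $\psi_e>\pi/2$, so by (12) $n$ also decreases with $\psi_e$. Lowering $\psi_e$ would then raise $g$ at the same $T$, contradicting maximality.

It follows that the maximum of $p$ along the ray is $p(r)$, and (14) gives $W_e[p]\le p/(r-2)$. Hence $\Theta[p]\ge c_4K\Phi p_6$, where

$$c_4=\frac1\Phi\left[2+\sigma-\frac eK\left(C_1+\frac8{(r-2)(1-\bar v)}\right)\right].\tag{29}$$

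The Appendix shows that $c_4>5/4$ for $6<r\le11$. ∎

Result 2 shows that the constant 3/4 in (1) cannot be raised beyond 0.94. It also shows that no Kerr spectrum with the same mass, distance and inclination matches the dCS spectrum at linear order in spin. A match at low frequency fixes $\dot M$, and a match at all frequencies would then require $S$ to be constant. The two ends of the spectrum instead give spins that differ by at least $0.31p_6|\chi|$.

Reference [6] fixes the bolometric luminosity rather than $\dot M$. The low-frequency amplitude then measures the efficiency $\eta=1-E_{\rm ISCO}$. From (6), $\delta\eta=\frac{\sqrt3}{54}(2w_6-\bar w_6)$. The spin deficit inferred in that way is $2p_6-\bar p_6\ge p_6$, which is of the same size.

**Detectability.** We now apply the criterion of [6], $(1-S)\chi\ge0.01$. For $\zeta\le0.5$, Eqs. (1) and (4) give $1-S<0.0208$. For $M=5M_\odot$ and $\sqrt\alpha=8.5$ km, we have $\zeta=88.3$ and $\lambda>19.85$, so $p_6\ge0.0775$. These values give Table 1.

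Inverting (4) gives the couplings above which the criterion is guaranteed to hold (Table 2). All lie below 8.5 km.

| $\chi$ | Any frequency or band | Wien limit |
|---|---|---|
| 0.2 | 8.0 km | 6.4 km |
| 0.3 | 6.7 km | 5.4 km |
| 0.4 | 5.9 km | 4.9 km |

*Table 2. For $M=5M_\odot$, every $\sqrt\alpha$ between the listed value and 11.5 km biases the spin by at least 0.01, at leading order in $\chi$.*

## 5. Discussion

We have bounded the ray-traced continuum spectrum of a slowly rotating dCS BH without expanding in the coupling. A Kerr fit always underestimates the spin, by an amount set by the angular momentum outside the ISCO. The null result of [6] holds at the small couplings studied there, but fails at couplings that observations still allow. By the same criterion, next generation observations of light BHs are sensitive to couplings below the neutron star bound.

Table 2 is a forecast, and no new constraint is claimed. Using it requires an independent spin measurement whose own dCS bias is modeled. Result 2 gives a test that needs no second measurement, with a signal of at least $0.024\chi$ at the present bound. That test does require accurate data far below the spectral peak. As in [6], the errors of the disk model must be smaller than the statistical errors.

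We have not bounded the terms of order $\chi^2$, so the numbers at $\chi=0.2$ to $0.4$ are leading-order estimates. The numerical solutions of [13] could be used to extend them. We have also not treated fits in which $\dot M$ floats freely within a narrow band.

For $\zeta\gtrsim1$, we follow [9, 13] in taking the stationary field equations as exact. Well-posedness and causality suggest that dCS gravity is only an effective theory [19, 20]. In that reading, omitted operators could change the results at the couplings of Table 2, and only the small-$\zeta$ limit of our bounds is independent of the completion.

## Appendix. Elementary Inequalities

**The bound used in (4).** With $t=1/r$,

$$64r^4(NP'^2+rP^2)=225+775t+2000t^2-1120t^3-5940t^4-15876t^5.$$

By Descartes' rule, the derivative has exactly one positive zero. It lies in $(0.3,1/3)$, where the polynomial is concave. At $t=1/3$ the value is below 525.5 and the slope is $-125$. The maximum is therefore below $525.5+125/30<1600/3$.

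**Monotonicity.** The functions $e,\sigma,\bar v,U,\bar m,C_1,C_2$ and $Q$ decrease with $r$, while $\Phi$ increases. For $K$ we have

$$K'=\frac{I'}I(\kappa-K),\qquad\kappa=\frac{(r^{3/2}H)'}{I'}=r+2+\frac{24}{r-6}-\frac6{r-3}.$$

The function $\kappa$ is convex and increases for $r\ge11$. Since $K$ is a weighted mean of $\kappa$ over $(6,r)$, it falls to a single minimum, where $K=\kappa$, and then rises. From (7), $K(15)>19.8>\kappa(15)$ and $K(20)<20.4<\kappa(20)$. The minimum therefore lies between 15 and 20, and it exceeds $\kappa(15)>19.1$.

**The constants $c_1,c_2,c_3$.** By monotonicity, each function is bounded on an interval by its endpoint values, apart from the minimum of $K$ just found. Table 3 lists lower bounds for $K$ and $\sigma$, and upper bounds for the other inputs. Substituting these in (25) and (26) gives the lower bounds on $c_1,c_2$ and the upper bounds on $c_3$.

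| $r$ | $K$ | $\sigma$ | $\Phi$ | $e$ | $\bar m$ | $C_1$ | $C_2$ | $Q$ | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 6–7 | 58.0 | 1.918 | 2.069 | 1 | 4.50 | 16.4 | 27.9 | 2.030 | 0.35 | 1.28 | 6.0 |
| 7–8 | 34.7 | 1.538 | 2.116 | 0.681 | 3.95 | 14.8 | 23.6 | 1.495 | 0.26 | 1.05 | 7.5 |
| 8–10 | 23.9 | 1.081 | 2.178 | 0.488 | 3.63 | 13.8 | 21.0 | 1.183 | 0.17 | 0.80 | 9.9 |
| 10–12 | 21.0 | 0.823 | 2.217 | 0.279 | 3.29 | 12.6 | 18.2 | 0.888 | 0.24 | 0.85 | 9.0 |
| 12–15 | 19.8 | 0.599 | 2.254 | 0.177 | 3.11 | 11.9 | 16.7 | 0.752 | 0.24 | 0.82 | 8.3 |
| 15–20 | 19.1 | 0.407 | 2.289 | 0.102 | 2.96 | 11.3 | 15.4 | 0.634 | 0.26 | 0.80 | 7.6 |
| 20–40 | 20.3 | 0.174 | 2.339 | 0.050 | 2.83 | 10.6 | 14.3 | 0.531 | 0.33 | 0.75 | 6.3 |
| 40–∞ | 27.3 | 0 | 2.387 | 0.009 | 2.66 | 9.7 | 12.7 | 0.402 | 0.49 | 0.75 | 4.5 |

*Table 3. Bounds valid throughout each interval, rounded in the safe direction.*

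**The constant $c_4$.** On $[10,11]$ we have $K\ge22.0$, $\sigma\ge0.936$ and $\Phi\le2.200$. Together with Table 3, Eq. (29) gives $c_4\ge1.39$ on $(6,8]$, $c_4\ge1.26$ on $[8,10]$, and $c_4\ge1.252$ on $[10,11]$.
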